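# The Gravitational Bremsstrahlung Spectrum at Arbitrary Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the frequency spectrum of the gravitational waves emitted when two spinless bodies scatter. The result holds in the rest frame of one body, at leading order in Newton's constant $G$, and is exact in the relative velocity. This spectrum was previously available as a truncated low-velocity series or by numerical integration. We show that the phase space of the graviton is a sphere in three-dimensional hyperbolic space, with radius equal to the relative rapidity. This allows us to express the Mellin transform of the spectrum through hypergeometric functions and two quadratures. The formula gives all the frequency moments, and contains the known zero-frequency limit and radiated energy as special values. We also obtain the high-frequency tail at any velocity.

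## I. Introduction

Gravitational-wave astronomy has motivated a precise study of two-body scattering in the post-Minkowskian expansion, which is perturbative in $G$ and places no restriction on the velocity. The leading waveform was found by Kovacs and Thorne [1]. It was rederived with worldline methods by Jakobsen, Mogull, Plefka and Steinhoff [2] and by Mougiakakos, Riva and Vernizzi [3]. The latter authors wrote the frequency-domain amplitude as a Feynman-parameter integral of Bessel functions, and integrated its square in a small-velocity expansion.

Quantities integrated over frequency have since progressed rapidly. The radiated four-momentum is known for any velocity at order $G^3$ [4,5] and $G^4$ [6], and the radiated energy at order $G^5$ at first self-force order [7]. Low multipoles of the time-domain waveform were recently obtained to all orders in velocity [8,9].

Less is known about the energy spectrum $dE/d\omega$, which involves all multipoles and governs the nonlocal-in-time part of the conservative dynamics [10]. At order $G^3$ it was expanded through $v^4$ in [2] and through $v^{30}$ by Bini, Damour and Geralico [11]. At relativistic velocities it has been integrated numerically [12]. The recent extension to order $G^4$ is again a velocity expansion [13]. Exact velocity dependence is known for the first terms at low frequency [14,15].

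In this paper we determine the whole $G^3$ spectrum, in the frame used in [2,3,11], without expanding in velocity. We first square the amplitude and rewrite the phase-space integral as a spherical mean in hyperbolic space. We then evaluate its Mellin transform, obtain the spectrum in eq. (19), and compare with the literature in several limits. The calculation borrows two tools from elsewhere: integration-by-parts identities of triangle-rule type [16], and integrals of bulk-to-boundary propagators in anti-de Sitter space [17,18].

## II. Amplitude and polarization sum

The bodies have masses $m_{1,2}$, four-velocities $u_{1,2}$ and impact parameter $b$. We use the mostly minus signature and define

$$
\gamma=u_1\cdot u_2=\cosh\eta,\qquad p=\sinh\eta=\gamma v,\qquad \beta=\gamma^2-\tfrac12,\qquad \omega_i=k\cdot u_i .
$$

Body 2 is at rest, so $\omega=\omega_2$. We take the emission amplitude of [3] in the manifestly conserved form of [19] (see also [20]),

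$$
\mathcal A_\lambda=-\frac{m_1m_2}{16m_{\rm Pl}^3}\,\epsilon^{*\lambda}_{\mu\nu}\int_{q_1,q_2}\mu_{1,2}\,\frac{\mathcal N^{\mu\nu}}{q_1^2q_2^2},\qquad
\mathcal N^{\mu\nu}=4P^\mu P^\nu+2\gamma(P^\mu Q^\nu+Q^\mu P^\nu)+\beta Q^\mu Q^\nu . \tag{1}
$$

Here $m_{\rm Pl}^{-2}=32\pi G$, $\int_q=\int d^4q/(2\pi)^4$, and

$$
\begin{aligned}
\mu_{1,2}&=(2\pi)^6\delta^{(4)}(k-q_1-q_2)\,\delta(q_1\cdot u_1)\,\delta(q_2\cdot u_2)\,e^{i(q_1\cdot b_1+q_2\cdot b_2)},\\
P&=\omega_1u_2-\omega_2u_1,\qquad Q=q_1-q_2+\alpha_1u_1-\alpha_2u_2,\qquad \alpha_i=-q_i^2/\omega_i .
\end{aligned}\tag{2}
$$

Terms polynomial in $q_i$ are supported at $b=0$, and we drop them throughout. The delta functions fix the longitudinal momenta, with Jacobian $1/p$, and leave

$$
a_i\equiv-q_i^2=\mathbf q_i^2+z_i^2,\qquad z_1=\omega_2/p,\qquad z_2=\omega_1/p . \tag{3}
$$

Bold vectors are transverse to $u_1$ and $u_2$.

The spectrum is $dE/d\omega=(\omega^2/16\pi^3)\int d\Omega\sum_\lambda|\mathcal A_\lambda|^2$. We write it as

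$$
\frac{dE}{d\omega}=\frac{4G^3m_1^2m_2^2}{\pi b^2}\,\mathcal F(\xi,\gamma),\qquad \xi=\frac{\omega b}{p}. \tag{4}
$$

Let primes denote the conjugate amplitude, and set $\boldsymbol\Delta=\mathbf q_1-\mathbf q_1'$. In units where $z_1=1$,

$$
\mathcal F=\xi^2\int\frac{d^2q_1\,d^2q_1'}{(2\pi)^2}\,e^{i\xi\,\boldsymbol\Delta\cdot\mathbf b/b}\int\frac{d\Omega}{4\pi}\,\frac{N}{a_1a_2a_1'a_2'} . \tag{5}
$$

Since $k\cdot P=k\cdot Q=0$, the helicity sum gives $N=2\mathcal N^{\mu\nu}\mathcal N'_{\mu\nu}-\mathcal N^\mu_{\ \mu}\mathcal N'^\nu_{\ \ \nu}$, that is,

$$
\begin{aligned}
N={}&16\Pi^2+16\gamma\Pi(L+L')+16\gamma^2\Pi R+4\beta\big[2L^2+2L'^2-\Pi(U+U')\big]\\
&+4\gamma\beta\big[2R(L+L')-UL'-U'L\big]+\beta^2(2R^2-UU'),
\end{aligned}\tag{6}
$$

where

$$
\begin{aligned}
\Pi&=-P^2=2\gamma\omega_1\omega_2-\omega_1^2-\omega_2^2,\\
L&=-P\cdot Q=-2\omega_1\omega_2+\alpha_1(\omega_2-\gamma\omega_1)+\alpha_2(\omega_1-\gamma\omega_2),\\
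U&=-Q^2=4\omega_1\alpha_1+4\omega_2\alpha_2-\alpha_1^2-\alpha_2^2+2\gamma\alpha_1\alpha_2,\\
R&=-Q\cdot Q'=-2\Delta^2+\sum_i\big[2\omega_i(\alpha_i+\alpha_i')-\alpha_i\alpha_i'\big]+\gamma(\alpha_1\alpha_2'+\alpha_1'\alpha_2).
\end{aligned}\tag{7}
$$

Monomials containing $\alpha_1\alpha_2$ or $\alpha_1'\alpha_2'$ are contact terms. The others are listed in Table I.

**Table I.** Coefficients in $N$. The remaining ones follow by exchanging $1\leftrightarrow2$, or primed and unprimed variables.

| Monomial | Coefficient |
|---|---|
| $1$ | $16(\omega_1^4+\omega_2^4)+32\gamma\Delta^2[\gamma(\omega_1^2+\omega_2^2)-\omega_1\omega_2]+8\beta^2\Delta^4$ |
| $\alpha_1$ | $8(\omega_1\omega_2^2-\omega_1^3-2\gamma\omega_2^3)+8\beta\Delta^2(\omega_1-2\gamma\omega_2)$ |
| $\alpha_1^2$ | $4\beta(\omega_2^2-2\omega_1^2)$ |
| $\alpha_1\alpha_1'$ | $n\equiv16\gamma[\gamma(\omega_1^2+\omega_2^2)-\omega_1\omega_2]+8\beta^2\Delta^2$ |
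| $\alpha_1\alpha_2'$ | $-\gamma n$ |
| $\alpha_1^2\alpha_1'$ | $2\beta(\omega_1-2\gamma\omega_2)$ |
| $\alpha_1^2\alpha_2'$ | $2\beta(4\gamma^2-1)\omega_2$ |
| $\alpha_1^2\alpha_1'^2$ | $\beta^2$ |
| $\alpha_1^2\alpha_2'^2$ | $2\beta^3$ |

## III. Phase space and hyperbolic geometry

Consider hyperbolic space $H^3$ with metric $(d\mathbf q^2+dz^2)/z^2$ and volume element $d\mu=d^2q\,dz/z^3$. Take the two points $\zeta_1=(\mathbf q_1,z_1)$ and $\zeta_2=(-\mathbf q_2,z_2)$, at distance $d$. The condition $k^2=0$ reads

$$
\cosh d=\frac{(\mathbf q_1+\mathbf q_2)^2+z_1^2+z_2^2}{2z_1z_2}=\gamma . \tag{8}
$$

Thus, as the emission direction varies, $\zeta_2$ sweeps the sphere of radius $\eta$ centered at $\zeta_1$.

The denominators become bulk-to-boundary propagators,

$$
A=\frac{z}{\mathbf q^2+z^2},\qquad B=\frac{z}{(\mathbf q-\boldsymbol\Delta)^2+z^2},\qquad C=z .
$$

With a subscript $i$ for evaluation at $\zeta_i$, we have

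$$
\omega_2=pC_1,\qquad \omega_1=pC_2,\qquad \alpha_1=\frac{C_1}{pC_2A_1},\qquad \alpha_2=\frac{C_2}{pC_1A_2}, \tag{9}
$$

and priming replaces $A$ by $B$.

Let $x=z_2/z_1=\gamma-p\cos\theta$, where $\theta$ is the emission angle, and define

$$
\mathcal W[g](\zeta_1)=\frac1{4\pi}\int d\mu(\zeta_2)\,\delta(\cosh d-\gamma)\,g(\zeta_2)=p\int\frac{d\Omega}{4\pi}\,\frac{g}{x^2}. \tag{10}
$$

This is $\sinh\eta$ times the spherical mean of $g$. By Darboux's equation [21] it solves the wave equation $\partial_\eta^2\mathcal W[g]=(\nabla^2+1)\mathcal W[g]$, with $\mathcal W[g]=0$ and $\partial_\eta\mathcal W[g]=g$ at $\eta=0$. The angular average in eq. (5) equals $A_1B_1\mathcal W[ABN]/p$.

We now take the Mellin transform in $\xi$. It replaces the Fourier phase by a constant times $\Delta^{-s-2}$. After rescaling the momenta to $\Delta=1$, the integrals over $\mathbf q_1$ and $\Delta$ combine into an integral over $\zeta_1$. The constant is fixed by the integrand $ABC^2$, which corresponds to $\mathcal F=\xi^2K_0^2(\xi)$. Hence

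$$
\int_0^\infty d\xi\,\xi^{s-1}\mathcal F=\frac{\mathcal K(s)}{p}\,\mathcal M(s,\gamma),\qquad
\mathcal K(s)=\frac{2^{s-1}\Gamma(1+s/2)^4}{\Gamma(s+2)},\qquad
\mathcal M=\langle ABC^s|ABN\rangle, \tag{11}
$$

where factors of $N$ that depend on $\zeta_1$ belong to the first slot, and

$$
\langle f|g\rangle=[\![f\,\mathcal W[g]]\!]=\langle g|f\rangle,\qquad
[\![f]\!]=\frac{\int d\mu\,f}{\int d\mu\,ABC^{s+2}} . \tag{12}
$$

For a monomial $f=A^{\nu_A}B^{\nu_B}C^{\nu_C}$, with $\Sigma=\nu_A+\nu_B+\nu_C$, the integral is [17]

$$
\int d\mu\,f=\frac\pi2\,\Gamma\!\left(\frac\Sigma2-1\right)\prod_{D=A,B,C}\frac{\Gamma(\Sigma/2-\nu_D)}{\Gamma(\nu_D)} . \tag{13}
$$

Two identities suffice to reduce the brackets. For $D,D'\in\{A,B,C\}$ one has $\nabla^2D^{-1}=3D^{-1}$ and $|\nabla\ln D|^2=1$. For $D\ne D'$ one has $\nabla\ln D\cdot\nabla\ln D'=1-2DD'$. Moreover, $\nabla_1^2\cosh d=3\cosh d$ and $\nabla_1D_1^{-1}\cdot\nabla_1\cosh d=\cosh d/D_1-1/D_2$. Integrating the divergences of $f\,\delta(\cosh d-\gamma)\nabla D^{-1}$ and $f\,\delta(\cosh d-\gamma)\nabla\cosh d$ then gives, with $\partial\equiv\partial/\partial\gamma$,

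$$
(\gamma\partial+\Sigma-2)\langle f/D|g\rangle-\partial\langle f|g/D\rangle=2\sum_{D'\neq D}\nu_{D'}\langle fD'|g\rangle, \tag{14}
$$

$$
\big[p^2\partial+(\Sigma-1)\gamma\big]\langle f|g\rangle=\sum_D\nu_D\langle fD|g/D\rangle . \tag{15}
$$

These manipulations are justified as follows. At each order in $p$, $\mathcal W$ maps a monomial to a finite sum of monomials. In impact-parameter space each monomial is a power of the Laplacian acting on a product of two Bessel functions. Its Mellin transform converges for large ${\rm Re}\,s$ and is given by the analytic continuation of eq. (13), which vanishes for contact terms. The integrations by parts have no boundary terms when the exponents are large and comparable, and they extend to all exponents by continuation. Our identities therefore hold to every order in $p$.

This determines the result at finite velocity. Combining $a_1$ and $a_2$ with a Feynman parameter $y$ produces Bessel functions of argument

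$$
\xi\,\big[y+(1-y)x^2+y(1-y)p^2\sin^2\theta\big]^{1/2}\;\ge\;\xi e^{-\eta}.
$$

For large ${\rm Re}\,s$, the Mellin transform of $p^4\mathcal F$ is thus analytic in $\eta$ near the whole real axis, and is fixed by its Taylor series. Finally, $\mathcal F$ is bounded at $\xi=0$ and decays exponentially, so the result extends to ${\rm Re}\,s>0$.

## IV. Radiated energy spectrum

As detailed in App. A, all the brackets reduce to elementary functions and six others. Four of these are hypergeometric,

$$
\{X,\,V,\,\Xi,\,\Psi\}=\sum_{m\ge1}t_m\left\{1,\ \gamma^2m,\ \frac1{2m+1},\ \frac1m\right\},\qquad
t_m=p\,(-p^2)^{m-1}\frac{(1+s/2)_{m-1}^2}{(3/2)_{m-1}(s+2)_{m-1}} . \tag{16}
$$

The first three are of type ${}_3F_2(-p^2)$ and the last of type ${}_4F_3(-p^2)$. A representation valid for all $p>0$, which can be checked term by term, is

$$
\{X,\Xi,\Psi\}=\int_0^pdt\left\{1,\ \frac{t^2}{p^2},\ \frac{2t}{p}\,{\rm artanh}\frac tp\right\}{}_2F_1\!\left(1+\tfrac s2,1+\tfrac s2;s+2;t^2-p^2\right),
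$$

together with $V=\tfrac12\gamma\,\partial_\eta(pX)$. Multiplied by $\mathcal K(s)$, this ${}_2F_1$ is the Mellin transform of $\xi^2K_0(\xi)K_0(\xi\sqrt{\gamma^2-t^2})$.

The other two functions are

$$
\Phi=\int_0^\eta dt\,\frac{\cosh[(s+1)t]-\cosh t}{\sinh t},\qquad
H=-\frac1{p^{s+2}}\int_0^\eta d\eta\;p^s\Big[(s+1)\Phi+p\big(sX+\tfrac12s^2\Psi\big)\Big], \tag{17}
$$

where the last integrand is evaluated at the running rapidity.

Adding the contributions of App. A, we find

$$
\mathcal M=r_HH+r_\Phi\Phi+r_\Psi\Psi+r_XX+r_VV+r_\Xi\Xi+\mathcal R . \tag{18}
$$

The coefficients $r_i$ are rational in $s$, $\gamma$ and $p$, and $\mathcal R$ is elementary. They are given in App. B. Inverting the Mellin transform gives our main result,

$$
\boxed{\ \frac{dE}{d\omega}=\frac{4G^3m_1^2m_2^2}{\pi b^2p}\int_{s_0-i\infty}^{s_0+i\infty}\frac{ds}{2\pi i}\left(\frac{\omega b}{p}\right)^{-s}\mathcal K(s)\,\mathcal M(s,\gamma)+\mathcal O(G^4)\ } \tag{19}
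$$

for any $s_0>0$, $\omega>0$ and $\gamma>1$. The frequency moments follow without further integration,

$$
\int_0^\infty d\omega\,\omega^{s-1}\frac{dE}{d\omega}=\frac{4G^3m_1^2m_2^2\,p^{s-1}}{\pi b^{s+2}}\,\mathcal K(s)\,\mathcal M(s,\gamma). \tag{20}
$$

## V. Moments and limits

*Radiated energy.* For $s=1$, with $\ell=\ln\frac{\gamma+1}2$, the functions above are elementary:

$$
X=\frac V\gamma=\frac{4p}{(\gamma+1)^2},\quad
\Psi=\frac8p\left[\ell-\frac{\gamma-1}{2(\gamma+1)}\right],\quad
\Phi=2(\gamma-1)-\ell,\quad
H=-\frac{2(\gamma-1)(\ell+\gamma-1)}{p^3}.
$$

Since $\mathcal K(1)=\pi^2/32$, eq. (20) gives $E=G^3m_1^2m_2^2\,\mathcal E/b^3$, with $\mathcal E/\pi=\mathcal M(1,\gamma)/8$. Explicitly,

$$
\begin{aligned}
\frac{\mathcal E}{\pi}={}&\frac{210\gamma^6-552\gamma^5+339\gamma^4-912\gamma^3+3148\gamma^2-3336\gamma+1151}{48p^3}\\
&-\frac{35\gamma^4+60\gamma^3-150\gamma^2+76\gamma-5}{8p}\,\ell+\frac{(2\gamma^2-3)(35\gamma^4-30\gamma^2+11)}{16p^4}\,\gamma\eta .
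\end{aligned}\tag{21}
$$

This is the result of [4], whose first four terms in $v$ were computed in [3].

*Small velocities.* Expanding eq. (18) at fixed $s$, the negative powers of $p$ cancel and we obtain

$$
\mathcal M=\frac{8p}5\left(\frac{s^2}2+\frac{7s}2+\frac{19}3+\frac2s\right)+\frac{p^3}{210}\left(5s^4+9s^3-144s^2-308s+752+\frac{2400}s\right)+\mathcal O(p^5). \tag{22}
$$

For every $s$, this agrees with the Mellin transform of the first two orders in eq. (46) of [2]. In the comparison, their frequency variable is $\gamma\xi$ and their spectrum is normalized per unit $\omega/2\pi$.

*Low frequencies.* The expansion in $\xi$ comes from the poles to the left of the contour. The pole at $s=0$ gives

$$
\mathcal F(0,\gamma)=\frac{(2\gamma^2-1)^2}{p^2}\left[-\frac{16}3+\frac{2\gamma^2}{p^2}+\frac{2\gamma(2\gamma^2-3)}{p^3}\,\eta\right], \tag{23}
$$

which is the zero-frequency limit of [14,3].

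At $s=-2$ we have $\mathcal K\simeq2/(s+2)^3$, while $X=\Psi=3\Xi=V/\gamma^2=p$ and $\Phi=H=0$. The coefficient of $\xi^2\ln^2\xi$ in $\mathcal F$ is therefore

$$
\frac{\mathcal M(-2,\gamma)}p=\frac{\gamma^2(2\gamma^2-3)^2}{p^4}\left[\frac43(\gamma^2+2)-\frac{4\gamma\eta}p\right]. \tag{24}
$$

The bracket is the angular average of $(\Pi/\omega_1\omega_2)^2$. This is the form required by the logarithmic soft theorem [15], whose leading coefficient is proportional to $\gamma(2\gamma^2-3)P^\mu P^\nu/\omega_1\omega_2$.

*High frequencies.* For $\xi\to\infty$ it is quicker to apply Laplace's method to eq. (5). The Bessel argument in Sec. III is smallest at $y=0$ and $x=e^{-\eta}$, that is, on the pole $a_2=0$ in the forward direction. There $a_1=a_1'=1-x^2=2px$, $\alpha_1=\alpha_1'=2$ and $\Delta^2=-4x^2$. Equation (7) gives $\Pi=L=0$ and $R=-U=4x^2$, so that $N=16\beta^2x^4$. Therefore

$$
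\mathcal F\simeq\frac{\xi^2}{2p}\,\frac{4\beta^2e^{-2\eta}}{p^2}\int_{e^{-\eta}}^\infty dx\,K_0^2(\xi x),
$$

and the $G^3$ spectrum ends in a pure exponential,

$$
\frac{dE}{d\omega}\simeq\frac{G^3m_1^2m_2^2}{b^2}\,\frac{(2\gamma^2-1)^2(\gamma-p)}{2p^3}\,\exp\left[-\frac{2\omega b}{p(\gamma+p)}\right]. \tag{25}
$$

For large $\gamma$ the cutoff is at $\omega\sim\gamma^2/b$, as estimated in [1].

## VI. Conclusion

We have obtained the leading post-Minkowskian Bremsstrahlung spectrum for all frequencies and velocities, together with all its moments. The key step was to recognize the angular integral as wave propagation in hyperbolic space, with the rapidity playing the role of time. The velocity series of [2,11] is the Taylor expansion of eq. (19). The zero-frequency limit and the total energy are the residue at $s=0$ and the value at $s=1$ of the same function.

The result is restricted to order $G^3$ and to the rest frame of one body. For generic $s$, the function $H$ remains a one-dimensional integral of hypergeometric functions. The identities (14) and (15) also apply when further powers of $\omega_1$ are inserted. They therefore offer a route to the spectrum of radiated momentum and to the mass-ratio expansion of the center-of-mass spectrum, which we have not computed here.

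## Appendix A: Integrals

We use the abbreviations

$$
c_k=\cosh k\eta,\quad S_k=\frac{\sinh k\eta}k,\quad w_k=\frac{c_k-1}k,\quad \chi=\gamma\eta-p,\quad \tau=-\frac{4(s+1)}s .
$$

Equation (13) gives $[\![ABC^s]\!]=\tau$, $[\![ABC^{s+4}]\!]=-\frac{s+2}{4(s+3)}$ and $[\![A^2BC^{s+1}]\!]=-(s+1)$. Brackets are invariant under $A\leftrightarrow B$ in both slots.

### 1. Spherical means

On a monomial (compare [18]),

$$
(\nabla^2+1)f=\big[(\Sigma-1)^2-4(\nu_A\nu_BAB+\nu_A\nu_CAC+\nu_B\nu_CBC)\big]f .
$$

For $D=B$ or $C$, the wave equation is then solved by

$$
\begin{aligned}
&\mathcal W[C^k]=S_{k-1}C^k,\qquad \mathcal W[A]=\eta A,\qquad \mathcal W[A/D]=pA/D+2\chi A^2,\\
&\mathcal W[A/C^2]=S_2A/C^2+2(S_2-\eta)A^2/C+(2\eta c_2+4\eta-6S_2)A^3,\\
&\mathcal W[AD]=\sum_{m\ge1}h_m(AD)^m,\qquad h_m=p(-p^2)^{m-1}\frac{(m-1)!}{(3/2)_{m-1}} .
\end{aligned}\tag{A1}
$$

For numerators we insert $a_2=a_1+2(\gamma x-1)-2\mathbf k\cdot\mathbf q_1$, valid at $z_1=1$, into eq. (10). Up to terms containing $1/A$ or $1/B$, which give contact terms below,

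$$
\begin{aligned}
\mathcal W[C^k/A]&\simeq2(\gamma S_{k-1}-S_{k-2})C^{k+1},\\
\mathcal W[C^k/(AB)]&\simeq\big[(4\gamma^2+2)S_{k-1}-12\gamma S_{k-2}+6S_{k-3}\big]C^{k+2}+(S_{k-1}-2\gamma S_{k-2}+S_{k-3})C^k .
\end{aligned}\tag{A2}
$$

Applied to the second slot, eqs. (14) and (15) hold pointwise in $\zeta_1$. They give

$$
2j\,\mathcal W[AC^{j+1}]=\frac{c_j}{p}C^j-\frac1A\,\partial\mathcal W[AC^j],\qquad
\frac{\mathcal W[A^2C^j]}A=(p^2\partial+j\gamma)\mathcal W[AC^j]-\frac jC\,\mathcal W[AC^{j+1}] .
$$

Hence $\mathcal W[AC^j]=\sum_m h_m\lambda_jA^mC^{m+j-1}$ and $\mathcal W[A^2C^j]=\sum_m h_m\lambda_j'A^{m+1}C^{m+j-1}$, where

$$
\lambda_1=1,\quad \lambda_2=\lambda_1'=\gamma m,\quad
\lambda_3=\frac{m(m+1)}2\Big(\gamma^2+\frac{p^2}{2m+1}\Big),\quad
\lambda_2'=m^2\Big(\gamma^2+\frac{p^2}{2m+1}\Big).
$$

### 2. Hypergeometric sums

Integrating these series with eq. (13), we find

$$
\begin{aligned}
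X_j&\equiv\langle BC^{s+2-j}|AC^j\rangle=\sum t_m\lambda_j,\\
Y_j&\equiv\langle ABC^{s+1-j}|BC^j\rangle=-\sum t_m\lambda_j\frac{m+s}m,\\
D_j&\equiv2\langle A^2BC^{s+2-j}|BC^j\rangle=-s\sum t_m\lambda_j\frac{m+s/2}m,\\
\langle BC^{s+1-j}|A^2C^j\rangle&=-\sum t_m\lambda_j'\frac{m+s}m,\qquad
\langle ABC^{s+2}|BC\rangle=\sum t_m\frac{(m+s/2)^2}{m(m+s+1)} .
\end{aligned}\tag{A3}
$$

The ratio $t_{m+1}/t_m$ implies, for any function $\varphi$,

$$
\sum t_m\Big[\varphi(m-1)\big(m-\tfrac12\big)(m+s)+p^2\varphi(m)\big(m+\tfrac s2\big)^2\Big]=\tfrac12\varphi(0)(s+1)p . \tag{A4}
$$

We need only $\varphi=1$, $m+1$, $1/(2m+1)$ and $1/(m+s+1)$. We also use $p^2\partial t_m=\gamma(2m-1)t_m$, which gives $\gamma p^2\partial X=2V-\gamma^2X$ and $\partial(p^2\Xi)=\gamma X$. Then $X_1=X$, $\gamma X_2=V$, and

$$
\begin{aligned}
V&=(s+1)p-\big(\gamma^2s-\tfrac12p^2\big)X-\tfrac12p^2(s-1)^2\Xi,\\
X_3&=\tfrac14(s+1)p+\tfrac14(3-2s)V+\tfrac18\big[2s-p^2(s^2-1)\big]X-\tfrac18p^2\Xi,\\
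Z&\equiv\sum t_m\lambda_3/m=\tfrac12V+\tfrac12\gamma^2X+\tfrac14p^2(X+\Xi),\\
p^2\partial X_2&=(s+1)p-2sV+\big(s-\tfrac12p^2s^2\big)X,\\
\gamma p^2\partial X_3&=\tfrac12\gamma^2p(s+1)(2-s)+\big[s(s-1)+\rho p^2\big]V+\tfrac14\gamma^2s\big[2(1-s)+p^2s(s-2)\big]X,\\
p^4\partial^2X_3&=(s+1)p\big[s^2-\tfrac s2-1+\rho p^2\big]-s(s-1)\big[2s+3+p^2(s-2)\big]V\\
&\quad+\tfrac12\big\{s(s-1)\big[2s+3-p^2s(s-1)\big]-\rho s^2p^4\big\}X,
\end{aligned}\tag{A5}
$$

with $\rho=(3s-2)(s-2)/4$.

Three further consequences of eq. (14) are

$$
\partial\langle AC^k|BC^j/A\rangle=-2k\,\langle AC^{k+1}|BC^j\rangle, \tag{A6}
$$

$$
2k\,\langle BC^{k+1}|g\rangle=\frac{c_k}p[\![C^kg]\!]-\partial\langle BC^k|g/B\rangle, \tag{A7}
$$

$$
k\,\langle BC^{k+1}/A|ABC^j\rangle=kS_k[\![ABC^{k+j+1}]\!]+\langle BC^k|ABC^j\rangle+j\langle BC^k|AC^{j+1}\rangle . \tag{A8}
$$

They follow from $(f,D)=(AC^k,A)$, $(BC^k,B)$ and $(BC^k/A,B)$, respectively. The last also uses eqs. (A2) and (A6).

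We now insert Table I and eq. (9) into eq. (11), and group the terms by the number of surviving propagators.

### 3. Two propagators

By eqs. (A1) and (A2), the monomials $\alpha_1^i\alpha_1'^j$ and $\alpha_2^i\alpha_2'^j$ with $i,j\geq1$ contribute $\sigma_s$ and $\sigma_0$, respectively, where

$$
\begin{aligned}
\sigma_k={}&16\gamma(\gamma S_{k+3}-S_{k+2}+\gamma S_{k+1})+\frac{8\beta}{p^2}(3\gamma S_{k+2}-S_{k+1}-2\gamma^2S_{k+3})\\
&+\frac{\beta^2}{p^4}\big[(4\gamma^2+2+\tau)S_{k+3}-2\gamma(6+\tau)S_{k+2}+(6+\tau+8\tau p^2)S_{k+1}\big].
\end{aligned}\tag{A9}
$$

The mixed monomials contribute

$$
\begin{aligned}
\mathcal M_\times={}&-32\gamma^3\langle BC^{s+2}|A\rangle-\frac{16\gamma\beta^2}{p^2}\langle BC^s|A\rangle+32\gamma^2(X_1-\gamma X_2)+\frac{4\beta^3}{p^4}\langle BC^s/A|A/B\rangle\\
&+\frac{4\beta(4\gamma^2-1)}{p^2}\Big[\langle BC^{s+2}/A|A/C\rangle+\langle AC^{s-1}|BC^2/A\rangle\Big].
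\end{aligned}
$$

The last bracket vanishes at $p=0$, so eq. (A6) shows that it equals $-(s-1)p^2(X-\Xi)$. Therefore

$$
\mathcal M_\times=-32\gamma^3\eta-\frac{16\gamma\beta^2\tau\eta}{p^2}+8\beta\chi\left[\frac{4\gamma^2-1}{p^2}+\frac{\beta^2\tau}{p^4}\right]+32\gamma^2(X-V)-4\beta(4\gamma^2-1)(s-1)(X-\Xi). \tag{A10}
$$

### 4. Three propagators

The monomials $\alpha_1$, $\alpha_1^2$ and their primed images contribute

$$
\begin{aligned}
\mathcal M_1={}&16p^2\big[\langle BC^{s+3}|AB\rangle-2\gamma\langle BC^{s+4}|AB/C\rangle-\langle BC^{s+1}|ABC^2\rangle\big]\\
&+16\beta\big[\langle BC^{s+1}|AB\rangle-2\gamma\langle BC^{s+2}|AB/C\rangle\big]\\
&+8\beta\big[\langle BC^{s+4}/A|AB/C^2\rangle-2\langle BC^{s+2}/A|AB\rangle\big].
\end{aligned}\tag{A11}
$$

From eq. (A1),

$$
\langle BC^k|A/C\rangle=[\![ABC^{k-1}]\!]\big(p+\tfrac{k-1}2\chi\big),\qquad
\partial\langle BC^{s+2}|A/C^2\rangle=\frac{\tau c_2}p-4(s+1)p-(s+2)^2\chi .
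$$

Equations (A7) and (A8) then give

$$
\begin{aligned}
\langle BC^{k+1}|AB\rangle&=[\![ABC^k]\!]\frac{w_k}{2p},\qquad
\langle BC^{k+2}|AB/C\rangle=[\![ABC^k]\!]\frac{c_{k+1}-\gamma-kp\eta/2}{2(k+1)p},\\
\langle BC^{s+1}|ABC^2\rangle&=\frac{c_s/p-\partial X_2}{2s},\qquad
\langle BC^{s+2}/A|AB\rangle=S_{s+1}-\frac{2w_s}{sp},\\
\langle BC^{s+4}/A|AB/C^2\rangle&=S_{s+3}+\frac1{s+3}\left[\frac{\tau(c_{s+2}-c_2)}{2(s+2)p}-\frac{2p}{s+2}-\frac{s+2}2\chi\right].
\end{aligned}
$$

The monomials $\alpha_2$, $\alpha_2^2$ and their primed images contribute

$$
\begin{aligned}
\mathcal M_2={}&16p^2\big[\langle ABC^s|BC^3\rangle-2\gamma\langle ABC^{s-1}|BC^4\rangle-\langle ABC^{s+2}|BC\rangle\big]+16\beta(Y_1-2\gamma Y_2)\\
&+8\beta\big[\langle ABC^{s-2}|BC^4/A\rangle-2\langle ABC^s|BC^2/A\rangle\big].
\end{aligned}\tag{A12}
$$

Here $Y_1=-X-s\Psi$ and $\gamma Y_2=-V-s\gamma^2X$. Equations (A3), (A4), (A7) and (A8) give

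$$
\begin{aligned}
\langle ABC^s|BC^3\rangle&=\tfrac14(c_2/p-\partial X_2),\qquad
\langle ABC^{s-1}|BC^4\rangle=\tfrac16(c_3/p-\partial X_3),\\
\langle ABC^{s+2}|BC\rangle&=X+\frac{s^2\Psi}{4(s+1)}-\frac{p/2+\beta X-V}{(s+1)p^2},\\
\langle ABC^s|BC^2/A\rangle&=p+(s-1)X-s\Psi,\qquad
\langle ABC^{s-2}|BC^4/A\rangle=S_3+\tfrac13\big[(s-3)X_3-sZ\big].
\end{aligned}
$$

### 5. Four propagators

With $H_{k,j}=\langle ABC^k|ABC^j\rangle$, the first row of Table I contributes

$$
\mathcal M_H=16p^4(H_{s+4,0}+H_{s,4})+32\gamma^2p^2(H_{s+2,0}+H_{s,2})-32\gamma p^2H_{s+1,1}+8\beta^2H_{s,0}. \tag{A13}
$$

For $j=0$, eqs. (A1) and (13) give

$$
H_{k,0}=-\frac{[\![ABC^k]\!]}{p}\,\Phi_k,\qquad
\Phi_k=\sum_{m\ge1}\frac{(k/2)_m(1-k/2)_m}{2m\,(1/2)_m\,m!}(-p^2)^m=\int_0^\eta dt\,\frac{\cosh[(k-1)t]-\cosh t}{\sinh t}.
$$

The last step uses ${}_2F_1(\frac k2,1-\frac k2;\frac12;-p^2)=c_{k-1}/\gamma$. Note that $\Phi_{s+2}=\Phi$ and $\Phi_{k+2}=\Phi_k+2w_k$.

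For $k+j=s+2$, applying eq. (15) to each slot gives

$$
\begin{aligned}
\big[p^2\partial+(k+1)\gamma\big]H_{k,j}&=kH_{k+1,j-1}+D_j,\\
\big[p^2\partial+(j+1)\gamma\big]H_{k,j}&=jH_{k-1,j+1}+D_j',
\end{aligned}\tag{A14}
$$

where $D_j'=2\langle BC^k|A^2BC^j\rangle$. From eq. (A3),

$$
D_1=-sX-\tfrac12s^2\Psi,\qquad \gamma D_2=-sV-\tfrac12s^2\gamma^2X,\qquad D_3=-sX_3-\tfrac12s^2Z,
$$

and from eqs. (A7), (A3) and (A4),

$$
D_1'=-\frac{(s+1)w_s}p-\frac{sX}2,\qquad
\gamma p^2D_2'=-\frac{(s+1)\gamma p(c_{s-1}-\gamma)+\frac12p^2s^2(V+\gamma^2X)}{s-1}.
$$

For $j=1$, the first line of eq. (A14) is a first-order equation for $H_{s+1,1}$. Its homogeneous solution $p^{-s-2}$ is excluded because $H_{s+1,1}=\mathcal O(p)$. Thus $H_{s+1,1}=H$, as defined in eq. (17).

Subtracting the two lines of eq. (A14) for $j=1,2$ gives

$$
\begin{aligned}
H_{s,2}&=-\frac{(s+1)(\Phi-w_s)}p-s\gamma H-\frac{sX+s^2\Psi}2,\\
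2H_{s-1,3}&=sH+(2-s)\gamma H_{s,2}+D_2-D_2' .
\end{aligned}\tag{A15}
$$

Finally, take eq. (14) with $f=ABC^3$, add the cases $D=A$ and $D=B$, and subtract $D=C$. This yields

$$
12H_{s,4}=(\gamma\partial+3)\big[2\langle ABC^s|BC^3\rangle-H_{s,2}\big]-\partial\big[2\langle BC^s|ABC^3\rangle-H_{s-1,3}\big].
$$

By eq. (A7), $\langle BC^s|ABC^3\rangle=(c_{s-1}/p-\partial X_3)/[2(s-1)]$. We remove the derivatives with eq. (A5) and the first line of eq. (A14), and eliminate $\Xi$ with the first line of eq. (A5). The poles at $s=1$ cancel, leaving

$$
\begin{aligned}
12p^4H_{s,4}={}&(s+2)p^2\Big\{\big[1+\tfrac12(s-2)\gamma^2\big]H_{s,2}-\tfrac12s\gamma H\Big\}-p^2(s-1)S_{s-1}-\tfrac12(s+2)\gamma p\,c_{s-1}\\
&+p\big[2s^2+\tfrac72s+1+\tfrac12p^2s(3s-1)+4p^4\big]-2s\big[2s+3+(s-2)p^2\big]V\\
&+s\big[2s+3+\tfrac14p^2s(4-3s)-\tfrac12p^4s(s-2)\big]X .
\end{aligned}\tag{A16}
$$

Equation (18) is the sum $\mathcal M=\sigma_s+\sigma_0+\mathcal M_\times+\mathcal M_1+\mathcal M_2+\mathcal M_H$.

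## Appendix B: Coefficients

With the abbreviations of App. A and $\kappa=\frac43(s+2)+\frac23\gamma^2(s^2+44)$, the coefficients in eq. (18) are

$$
\begin{aligned}
r_H&=-\gamma p^2\big[s\kappa+\tfrac23s(s+2)+32\big],\\
r_\Phi&=4p^3\frac{s+2}{s+3}-p\big[32\gamma^2+(s+1)\kappa\big]-\frac{8\beta^2\tau}p,\\
r_\Psi&=-p^2s^2\left(\frac\kappa2+\frac4{s+1}\right),\\
r_X&=\frac{s^2}3+3s+46+\frac{16\beta}{s+1}-\frac{p^2}6(s^3+9s^2+57s-213)+\frac{p^4}3(45-s-s^2),\\
r_V&=-\frac23s^2-3s-35-\frac{16}{s+1}-\frac23(s+1)p^2,\\
r_\Xi&=3\beta(5\gamma^2-1)(s-1).
\end{aligned}\tag{B1}
$$

The elementary part is

$$
\begin{aligned}
\mathcal R={}&e_3S_{s+3}+\gamma e_2S_{s+2}+e_1S_{s+1}+e_\eta\gamma\eta+e_0-16\gamma p\,\frac{c_{s+3}-\gamma}{s+3}+64\gamma\beta\,\frac{c_{s+1}-\gamma}{sp}\\
&+8p\left(1+p^2\frac{s+2}{s+3}\right)w_{s+2}+\frac{4\beta\tau(c_{s+2}-c_2)}{(s+2)(s+3)p}\\
&+\left[p\big((s+1)\kappa-8\big)+\frac{16\beta(\beta\tau-2)}p\right]w_s-\frac43p^2(s-1)S_{s-1}-\frac23(s+2)\gamma p\,c_{s-1},
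\end{aligned}\tag{B2}
$$

where

$$
\begin{aligned}
e_3&=8\beta-\frac{8\gamma^2}{p^2}+\frac{\beta^2(4\gamma^2+2+\tau)}{p^4},\qquad
e_2=8+\frac{12}{p^2}-\frac{2\beta^2(6+\tau)}{p^4},\\
e_1&=-\frac4{p^2}+\frac{\beta^2(6+\tau+8\tau p^2)}{p^4},\qquad
e_\eta=(2\gamma^2-3)\left[\frac{2(s+2)}{s+3}-\frac{4(4\gamma^2-1)}{p^2}-\frac{4\beta^2\tau}{p^4}\right],\\
e_0&=p\left[\frac{s^2+8s}3+15+\frac23(s+1)p^2+\frac8{s+1}+\frac{4\beta s(s+4)}{(s+2)(s+3)}\right]-\frac{8\beta(4\gamma^2-1)}p+\beta^2\tau\left(\frac{22}{3p}-\frac{8\beta}{p^3}\right).
\end{aligned}\tag{B3}
$$
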